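\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb H}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\title[A short proof of QUE in half-integral weight]
{A short proof of Quantum Unique Ergodicity for half-integral weight forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester and Radziwi\l\l{} proved, on the Generalized Riemann Hypothesis, that the mass
of half-integral weight Hecke cusp forms in Kohnen's plus space equidistributes on
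$\Gamma_0(4)\backslash\HH$. We give a short proof which treats holomorphic forms and
Maa{\ss} forms together. It uses no Eisenstein series and does not evaluate the diagonal
term. Along the way we show, unconditionally, that the mass of these forms cannot escape
into the cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantum Unique Ergodicity}
The Quantum Unique Ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} predicts
that on a negatively curved manifold the $L^2$-mass of a Laplace eigenfunction spreads out
evenly as the eigenvalue grows. For Hecke--Maa{\ss} forms on the modular surface,
Lindenstrauss \cite{Lin} showed that every limit of the mass is a multiple of hyperbolic
area, and Soundararajan \cite{SoundQUE} showed that no mass is lost in the cusp. The
analogue for holomorphic Hecke forms of large integral weight is a theorem of Holowinsky
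and Soundararajan \cite{HS}.

In half-integral weight the Fourier coefficients are not multiplicative, and no triple
product formula is available. Lester and Radziwi\l\l{} \cite{LR} nevertheless obtained QUE
in this setting from the Generalized Riemann Hypothesis (GRH). The purpose of this paper
is to give a simpler proof of their two theorems.

\subsection{Forms of half-integral weight}

\subsubsection{Setting}
Put $M=\Gamma_0(4)\backslash\HH$, $\dvol=dx\,dy/y^2$ and $e(z)=e^{2\pi iz}$. All forms are
taken for $\Gamma_0(4)$ with the usual theta multiplier. A holomorphic cusp form of weight
$k+\frac12$,
\[
g(z)=\sum_{n\ge1}c(n)e(nz),
\]
belongs to \emph{Kohnen's plus space} if $c(n)\ne0$ only when $(-1)^kn\equiv0,1\pmod4$. A
Maa{\ss} cusp form of weight $\frac12$ with $\Delta_{1/2}g=-(\frac14+t^2)g$, where
$\Delta_{1/2}=y^2(\partial_x^2+\partial_y^2)-\frac i2y\partial_x$, expands in Whittaker
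functions as
\[
g(z)=\sum_{n\ne0}b(n)W_{\frac14\sgn(n),it}(4\pi|n|y)e(nx).
\]
It belongs to the plus space if $b(n)\ne0$ only when $n\equiv0,1\pmod 4$. In both cases
we say that $g$ is a \emph{Hecke form} if it is an eigenfunction of $T_{p^2}$ for every
odd prime $p$.

\subsubsection{Results}
Fix a compact set $\mathcal D\subset M$ whose boundary has measure zero.

\begin{theorem}[Lester--Radziwi\l\l]\label{thm:hol}
Assume GRH. Let $g$ run over holomorphic Hecke cusp forms of weight $k+\frac12$ in the plus
space, with $\int_My^{k+1/2}|g|^2\dvol=1$. Then
\[
\int_{\mathcal D}y^{k+1/2}|g|^2\dvol\longrightarrow\frac{\vol(\mathcal D)}{\vol(M)}
\qquad(k\to\infty).
\]
\end{theorem}

\begin{theorem}[Lester--Radziwi\l\l]\label{thm:maass}
Assume GRH. Let $g$ run over Hecke--Maa{\ss} cusp forms of weight $\frac12$ in the plus
space, with eigenvalue $-(\frac14+t^2)$ and $\int_M|g|^2\dvol=1$. Then
\[
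\int_{\mathcal D}|g|^2\dvol\longrightarrow\frac{\vol(\mathcal D)}{\vol(M)}
\qquad(|t|\to\infty).
\]
\end{theorem}

As in \cite{LR}, GRH is needed only for $L(s,\Sym^2f)$ and $L(s,f\otimes\chi_d)$. Here $f$
is the Shimura lift of $g$ and $d$ runs over fundamental discriminants, including $d=1$,
with $(-1)^kd>0$ in the holomorphic case. Theorem \ref{thm:hol} also implies, by Rudnick's
method \cite{Rud}, that the zeros of $g$ equidistribute. That deduction is carried out in
\cite{LR} and we have nothing to add to it.

\subsection{Comments on the proof and earlier work}
The only earlier proof that we know is that of \cite{LR}. Following Luo--Sarnak \cite{LS}
and Holowinsky \cite{Hol}, it reduces the problem to a diagonal sum of Fourier
coefficients and to shifted convolution sums. The diagonal sum is the main obstacle there,
because it is a first moment of $L(\frac12,f\otimes\chi_d)$ just out of reach of Poisson
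summation. Its evaluation takes a refined upper bound for that moment, a lengthening of the
sum by means of Eisenstein series, a Rankin--Selberg functional equation, and a convexity
bound that loses less than any power of a logarithm.

None of these steps is needed here. If the shifted sums are small, then every limit of the
mass is invariant under horizontal translations as well as under $\Gamma_0(4)$, and so it
is a multiple of hyperbolic area. This observation is elementary and may well be folklore.
It leaves only the escape of mass, which we exclude using the Hecke relations and the
plus space condition. The division of labour is thus that of \cite{Lin,SoundQUE}. In weight
zero, Zenz \cite{Zenz} has recently used the bound of \cite{SoundQUE} to dispose of a
diagonal term in a related way, within Holowinsky's unfolding method.

Our bound for the mass in the cusps is modelled on \cite{SoundQUE}. From that paper we take
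the choice of an extremal scale, and the distinction between primes with large and with
small Hecke eigenvalue. Its theorem does not apply directly to our coefficients, so we
prove a variant. A single use of Cauchy--Schwarz replaces its count of integers with many
prime factors, at the cost of a smaller exponent.

For the shifted sums we keep the idea of \cite{LR}: take absolute values, pass to central
$L$-values, and apply Soundararajan's method for moments \cite{SoundMoments}, with its two
ranges of primes. The execution is shorter because the shift is now fixed and any saving
will do. We average over all integers instead of pairs of fundamental discriminants, so
that periodicity replaces Poisson summation. One exponential moment replaces the
combinatorics of mixed moments. Finally, the same choice of parameters serves for all sizes
of the $L$-values, so no preliminary second moment bound is required.

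The last step of the proof is a compactness argument. It therefore gives no rate of
convergence, whereas the method of \cite{LR} can give a logarithmic one. We use no result
of \cite{LR}. Apart from classical facts, we quote the Shimura correspondence with
Waldspurger's formula, the Kim--Sarnak bound and an inequality of Chandee. All three are
also inputs of \cite{LR}, and they are stated below.

\section{Overview of the argument}

\subsection{A common normalization}
Let $g$ be a form as in Theorem \ref{thm:hol} or Theorem \ref{thm:maass}, and put $T=k$ or
$T=|t|$ accordingly. We assume throughout that $T$ is large. Implied constants never depend
on $g$. Write $\mu_g$ for the probability measure $y^{k+1/2}|g|^2\dvol$ or $|g|^2\dvol$ on
$M$.

The Shimura lift $f$ of $g$ is a Hecke cusp form for $\SL_2(\mathbb Z)$. It is holomorphic
of weight $2k$ in the first case, and an even Maa{\ss} form of spectral parameter $2t$ in
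the second. Its normalized Hecke eigenvalues $\lambda(n)$ are real, and by Deligne and by
Kim--Sarnak \cite{KimSarnak},
\begin{equation}\label{eq:KS}
\lambda(p)=\alpha_p+\alpha_p^{-1},\qquad |\alpha_p|^{\pm1}\le p^{7/64}.
\end{equation}
The next proposition puts the standard facts about $g$ in a form that does not distinguish
the two cases. It is unconditional, and is verified in the appendix.

\begin{proposition}\label{prop:norm}
We have $\mu_g=|G|^2\dvol$, where
\[
G(z)=\sum_{n\ne0}\frac{a(n)}{\sqrt{|n|}}W(ny)e(nx),
\]
the function $W$ is real, and $a(n)=0$ unless $n$ is a nonzero integer congruent to $0$ or
$1$ modulo $4$. For every odd prime $p$ and integer $n$,
\begin{equation}\label{eq:hecke}
a(p^2n)=\Big(\lambda(p)-\frac1{\sqrt p}\leg np\Big)a(n)-a(n/p^2).
\end{equation}
If $n=dm^2$, with $d$ a fundamental discriminant and $m\ge1$, then
\begin{equation}\label{eq:wald}
|a(n)|^2\ll\tau(m)^4m^{7/32}\,\frac{|L(\frac12,f\otimes\chi_d)|}{L(1,\Sym^2f)},
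\end{equation}
where $\tau$ is the divisor function. Finally,
\begin{equation}\label{eq:W}
\int_0^\infty W(\pm u)^2\frac{du}u=1,\qquad
W(u)^2\ll\frac{|u|}T\quad\text{for }0<|u|\le\frac T{100}.
\end{equation}
\end{proposition}

\subsection{Reduction to two estimates}
Integrals of $|G|^2$ are related to partial sums of coefficients by the substitution
$u=|n|y$. For $\rho(n)\ge0$ and $Y>0$ it gives
\begin{equation}\label{eq:swap}
\sum_{n\ne0}\frac{\rho(n)}{|n|}\int_Y^\infty W(ny)^2\frac{dy}{y^2}
=\sum_\pm\int_0^\infty W(\pm u)^2\sum_{1\le n\le u/Y}\rho(\pm n)\,\frac{du}{u^2}.
\end{equation}
We use this twice. In Section \ref{sec:mass} we show that the partial sums of $|a(n)|^2$
grow at least like a fixed power, and deduce that little mass lies high in the cusps. In
Section \ref{sec:shift} we show on GRH that $|a(n)a(n+\ell)|$ is small on average for each
fixed $\ell\ne0$. In Section \ref{sec:que} we deduce that the nonzero Fourier modes of
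$|G|^2$ vanish in the limit, and prove the theorems.

\section{No escape of mass}\label{sec:mass}

This section is unconditional. The cusps of $M$ are $\infty$, $0$ and $\frac12$, with
scaling maps $w\mapsto w$, $w\mapsto-\frac1{4w}$ and $w\mapsto\frac12-\frac1{4w}$. Let
$M_Y\subset M$ be the union of the images of the strip $0\le\re w<1$, $\im w>Y$ under these
three maps. Its complement is compact.

\begin{proposition}\label{prop:mass}
For $Y\ge4$ we have $\mu_g(M_Y)\ll Y^{-1/5}$.
\end{proposition}

This rests on the following analogue of \cite[Theorem 3]{SoundQUE}.

\begin{lemma}\label{lem:growth}
Fix a sign and let $S(u)=\sum_{1\le n\le u}|a(\pm n)|^2$. Then $S(x/Y)\ll Y^{-1/5}S(x)$ for
all $x>0$ and $Y\ge1$.
\end{lemma}

\begin{proof}
We use only \eqref{eq:hecke}. The two signs are treated alike, and we take the plus sign.
Fix $x$, and assume as we may that $S(x)>0$. Put $F(u)=S(u)u^{-1/5}$, and rescale the
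sequence $a$ so that the maximum of $F$ on $(0,x]$ is $1$. We have to show that $F(x)\gg1$.
Let the maximum be attained at $u_0$, and write $x=u_0P^4$. Since $F(x)\ge P^{-4/5}$, we may
suppose that $P$ is large.

If at least half of the primes in $(P/2,P]$ satisfy $|\lambda(p)|\ge\frac12$, let
$\mathcal P$ be the set of these primes and put $\nu=2$. Otherwise let $\mathcal P$ consist
of the other primes in $(P/2,P]$ and put $\nu=4$. In both cases, for $p\in\mathcal P$,
\begin{equation}\label{eq:step}
a(p^\nu n)=\beta_p(n)a(n)+O\big(|a(n/p^2)|\big),\qquad
|\beta_p(n)|^2\asymp\Lambda_p:=1+\lambda(p)^2.
\end{equation}
For $\nu=2$ this is \eqref{eq:hecke}. For $\nu=4$ we insert \eqref{eq:hecke} into
$a(p^4n)=\lambda(p)a(p^2n)-a(n)$, which gives $\beta_p(n)=\lambda(p)^2-1+O(p^{-1/2})$. Set
\[
Z=P^\nu,\qquad\Lambda=\sum_{p\in\mathcal P}\Lambda_p,\qquad
\omega(n)=\#\{p\in\mathcal P:p^\nu\mid n\},
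\]
and note that $\Lambda\ge\#\mathcal P\gg P/\log P\gg Z^{1/5}$.

Let $0<u\le x/Z$. By \eqref{eq:step} we have
$\Lambda_p|a(n)|^2\ll|a(p^\nu n)|^2+|a(n/p^2)|^2$. Summing over $n\le u$ and
$p\in\mathcal P$ gives
\begin{equation}\label{eq:first}
\Lambda S(u)\ll\sum_{n\le uZ}\omega(n)|a(n)|^2+\Lambda S(4u/P^2).
\end{equation}
In the other direction, \eqref{eq:step} shows that
$\sum_{n\le v}|a(p^\nu mn)|^2\ll\Lambda_p\sum_{n\le v}|a(mn)|^2$ whenever $p\nmid m$. We
expand $\omega(n)^2$ as a sum over pairs $p,q\in\mathcal P$, and apply this bound once if
$p=q$ and twice if $p\ne q$. Since $F\le1$ and $\Lambda\gg Z^{1/5}$, the result is
\[
\sum_{n\le uZ}\omega(n)^2|a(n)|^2\ll\Lambda S(16u)+\Lambda^2S(256u/Z)
\ll\Lambda^2(u/Z)^{1/5}.
\]
By Cauchy--Schwarz the sum in \eqref{eq:first} is therefore
$\ll\Lambda(u/Z)^{1/10}S(uZ)^{1/2}=\Lambda u^{1/5}F(uZ)^{1/2}$. Hence
\[
F(u)\ll F(uZ)^{1/2}+P^{-2/5}.
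\]
Apply this at $u=u_0$, and also at $u=u_0P^2$ if $\nu=2$. In both cases we find
$1\ll F(x)^{1/4}+P^{-1/5}$. As $P$ is large, $F(x)\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $I(Y)=\int_Y^\infty\int_0^1|G|^2\dvol$. By Parseval, $I(Y)$ equals \eqref{eq:swap} with
$\rho(n)=|a(n)|^2$. The strip $0\le x<1$, $y>1$ injects into $M$, so Lemma \ref{lem:growth}
gives
\[
I(Y)\ll Y^{-1/5}I(1)\le Y^{-1/5}\qquad(Y\ge1).
\]

The plus space condition ties the other two cusps to $\infty$ (compare \cite{KZ}). Write
$G=G_0+G_1$, where $G_j$ collects the terms with $n\equiv j\pmod4$. Then
$G(z+\frac12)=G_0(z)-G_1(z)$ and $G(z\pm\frac14)=G_0(z)\pm iG_1(z)$, so by the parallelogram
law
\[
|G(z)|^2+|G(z+\tfrac12)|^2=|G(z+\tfrac14)|^2+|G(z-\tfrac14)|^2.
\]
Take $z=-\frac1{4w}$. The matrix
$\left(\begin{smallmatrix}1&0\\\mp4&1\end{smallmatrix}\right)\in\Gamma_0(4)$ sends
$z\pm\frac14$ to $\frac{w\mp1}4$. Since $|G|$ is $\Gamma_0(4)$-invariant,
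\[
\big|G\big(-\tfrac1{4w}\big)\big|^2+\big|G\big(\tfrac12-\tfrac1{4w}\big)\big|^2
=\big|G\big(\tfrac{w-1}4\big)\big|^2+\big|G\big(\tfrac{w+1}4\big)\big|^2.
\]
Integrating over $0\le\re w<1$, $\im w>Y$ against $\dvol(w)$, we conclude that
$\mu_g(M_Y)\le I(Y)+I(Y/4)\ll Y^{-1/5}$.
\end{proof}

\section{Shifted sums of Fourier coefficients}\label{sec:shift}

In this section $\ell$ is a fixed nonzero integer, and implied constants may depend on it.

\begin{proposition}\label{prop:shift}
Assume GRH. If $T$ is large in terms of $\ell$, then for all $X\ge\sqrt T$,
\[
S_\ell(X):=\sum_{|n|\le X}|a(n)a(n+\ell)|\ll X(\log X)^{-1/9}.
\]
\end{proposition}

We bound $\log|a(n)a(n+\ell)|$ by a linear combination of the functions
\[
\xi_p(n)=\frac12\Big(\leg np+\leg{n+\ell}p\Big),
\]
and we begin by showing that such a combination is rarely large.

\subsection{A large deviation bound}

\begin{lemma}\label{lem:dev}
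Let $r\ge1$ be an integer and let $X,\sigma,H\ge1$. Let $R(n)=\sum_pc_p\xi_p(n)$, where $p$
runs over some primes $p\le X^{1/(4r)}$ not dividing $2\ell$, and the $c_p$ are real with
$|c_p|\le2$ and $\sum c_p^2\le\sigma^2$. Then
\[
\#\{|n|\le X:|R(n)|>H\sigma\sqrt r\}\ll X(eH^2)^{-r}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the mean of a periodic function on $\mathbb Z$. For real $s$ and
$\chi\in[-1,1]$, convexity gives $e^{s\chi/2}\le\cosh\frac s2+\chi\sinh\frac s2$, as in the
proof of Hoeffding's inequality. Also $\mathbb E\big(\frac np\big)=0$ and
$\mathbb E\big(\frac{n(n+\ell)}p\big)=-1/p$ for $p\nmid2\ell$. Hence
\[
\mathbb E\,e^{s\xi_p}\le\cosh^2\tfrac s2-\tfrac1p\sinh^2\tfrac s2\le e^{s^2/4}.
\]
The $\xi_p$ are independent by the Chinese remainder theorem, so
$\mathbb E\,e^{sR}\le e^{s^2\sigma^2/4}$. Taking $s=2\sqrt r/\sigma$ in the inequality
$R^{2r}\le(\frac{2r}{es})^{2r}(e^{sR}+e^{-sR})$, we get
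$\mathbb ER^{2r}\le2(r\sigma^2/e)^r$.

Now expand $R^{2r}$. A product $\xi_{p_1}\cdots\xi_{p_{2r}}$ is bounded by $1$ and has period
$p_1\cdots p_{2r}$. Replacing it by its mean therefore changes its sum over $|n|\le X$ by
$O(p_1\cdots p_{2r})$. The total error is $\ll(\sum_p2p)^{2r}\le X$, because there are at
most $\frac12X^{1/(4r)}$ odd primes up to $X^{1/(4r)}$. Since $(r\sigma^2/e)^r\ge1/e$, it
follows that
\[
\sum_{|n|\le X}R(n)^{2r}\ll X(r\sigma^2/e)^r,
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{Two consequences of GRH}
Put $V(x)=\sum_{p\le x}\lambda(p)^2/p$. The first lemma is a standard short Euler product
approximation, which is used in \cite{LR} as well.

\begin{lemma}\label{lem:V}
Assume GRH. For $x\ge(\log T)^3$,
\[
V(x)=\log\log x+\log L(1,\Sym^2f)+O(1).
\]
\end{lemma}

\begin{proof}
The function $L(s,\Sym^2f)$ is entire \cite{GJ}, and by the Phragm\'en--Lindel\"of principle
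it is $\ll(T+|s|)^{O(1)}$ for $\re s\ge\frac12$. So GRH and the Borel--Carath\'eodory theorem
give $\log L(s,\Sym^2f)\ll\log(T+|s|)$ for $\re s\ge\frac23$. Move the contour in
\[
\frac1{2\pi i}\int_{(1)}\log L(1+s,\Sym^2f)\,\Gamma(s)x^s\,ds
\]
to $\re s=-\frac13$. The higher prime powers contribute $O(1)$ by \eqref{eq:KS}, and we obtain
\[
\sum_p\frac{\lambda(p)^2-1}p\,e^{-p/x}=\log L(1,\Sym^2f)+O(1+x^{-1/3}\log T).
\]
By Mertens' theorem, the stated formula holds for $U(x)=\sum_p\lambda(p)^2e^{-p/x}/p$ in place
of $V(x)$. Since $|\mathbf 1_{v\le1}-e^{-v}|\ll e^{-v/2}-e^{-v}$ for $v>0$, we have
$|V(x)-U(x)|\ll U(2x)-U(x)\ll1$.
\end{proof}

From now on $X\ge\sqrt T$ and $V=V(X)$. Put $x_0=(2\log X)^3$, so that
$(\log T)^3\le x_0\le X$. We apply Lemma \ref{lem:V} at $X$ and at $x_0$, and note that
$0\le V(x_0)\ll x_0^{7/32}$ by \eqref{eq:KS}. This gives
\begin{equation}\label{eq:Vsize}
\log\log X-\log\log\log X-O(1)\le V\ll(\log X)^{2/3}.
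\end{equation}
For $1\le n\le x$ let $w_x(n)=n^{-1/\log x}\log(x/n)/\log x$, a number in $[0,1]$.

\begin{lemma}\label{lem:point}
Assume GRH. Let $e^2\le x\le X$ and $c_p=\lambda(p)w_x(p)/\sqrt p$. Suppose that $|n|\le2X$
and $a(n)\ne0$, and write $n=dm^2$ with $d$ a fundamental discriminant and $m\ge1$. Then
\[
\log|a(n)|^2\le\sum_{\substack{p\le x\\p\nmid2\ell}}c_p\leg np-\frac V2+\frac{\log m}4
+\frac{7\log X}{\log x}+O(\log\log\log X).
\]
\end{lemma}

\begin{proof}
We use Chandee's extension \cite[Theorem 2.1]{Cha} of the inequality of \cite{SoundMoments},
with her parameter $\lambda$ equal to $1$. The analytic conductor of $f\otimes\chi_d$ is
$\ll(dT)^2$, so on GRH it states that
\[
\log|L(\tfrac12,f\otimes\chi_d)|\le
\sum_{p^j\le x}\frac{(\alpha_p^j+\alpha_p^{-j})\chi_d(p)^j}{jp^{j/2}}w_x(p^j)
+\frac{2\log(|d|T)}{\log x}+O(1).
\]
Here $|d|T\le2X^3$. The terms with $j\ge3$ contribute $O(1)$ by \eqref{eq:KS}. Since
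$w_x(p^2)=1+O(\log p/\log x)$, the terms with $j=2$ contribute
\[
\sum_{\substack{p\le\sqrt x\\p\nmid d}}\frac{\lambda(p)^2-2}{2p}\,w_x(p^2)
\le\frac V2-\log\log x+\sum_{p\mid d}\frac1p+O(1),
\]
and $\sum_{p\mid d}1/p\ll\log\log\log X$. We subtract
$\log L(1,\Sym^2f)=V-\log\log X+O(1)$, and use $\log\log X-\log\log x\le\log X/\log x$. This
gives
\[
\log\frac{|L(\frac12,f\otimes\chi_d)|}{L(1,\Sym^2f)}
\le\sum_{p\le x}c_p\chi_d(p)-\frac V2+\frac{7\log X}{\log x}+O(\log\log\log X).
\]
We have $|c_p|\le2$, and $\chi_d(p)=\big(\frac np\big)$ for $p\nmid2m$. So the last sum differs
from the sum in the lemma by $O(1+\log\tau(m))$. The lemma now follows from \eqref{eq:wald},
as $\tau(m)^{O(1)}m^{7/32}\ll m^{1/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}
Let $\mathcal N$ be the set of $|n|\le X$ with $a(n)a(n+\ell)\ne0$. For each integer $j$ with
$1\le j\le J:=\lfloor\frac18\log X\rfloor$ put
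\[
r=360j,\qquad x=X^{1/(4j)},\qquad x'=X^{1/(4r)}.
\]
Then $e^2\le x\le X$. With $c_p$ as in Lemma \ref{lem:point}, let $R_1$ and $R_2$ be the sums
of $c_p\xi_p$ over the primes $p\nmid2\ell$ with $p\le x'$ and with $x'<p\le x$ respectively.
We claim that
\[
\sigma^2:=1+V(x)-V(x')\ll j^{3/4}.
\]
If $x'\ge x_0$, then $\sigma^2\ll1$ by Lemma \ref{lem:V}. If $x'<x_0$, then
$j\gg\log X/\log\log X$, and the claim follows from \eqref{eq:Vsize}.

Call $n\in\mathcal N$ \emph{$j$-typical} if
\[
|R_1(n)|\le\sqrt{rV},\qquad|R_2(n)|\le e^{180}\sigma\sqrt j,
\]
and neither $n$ nor $n+\ell$ is divisible by the square of an integer $m>e^r$. Each of these
three conditions fails for $O(Xe^{-r})$ elements of $\mathcal N$. For the first two this is
Lemma \ref{lem:dev}, applied with $(r,\sqrt V,1)$ and with $(j,\sigma,e^{180})$ in the role of
$(r,\sigma,H)$. For the third, the number of exceptions is $\ll\sum_{m>e^r}X/m^2$. In
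particular, since $Xe^{-360J}=o(1)$, every $n\in\mathcal N$ is $J$-typical.

Let $n$ be $j$-typical. Then $|R_1(n)|\le\frac23r+\frac38V$ by the inequality of arithmetic
and geometric means. Also $|R_2(n)|\ll j^{7/8}$, so that $|R_2(n)|\le j+O(1)$. Averaging the
bounds of Lemma \ref{lem:point} for $n$ and for $n+\ell$, we get
\begin{align*}
\log|a(n)a(n+\ell)|&\le R_1(n)+R_2(n)-\frac V2+\frac r4+28j+O(\log\log\log X)\\
&\le-\frac V8+359j+O(\log\log\log X).
\end{align*}

Now sort the $n\in\mathcal N$ according to the least $j$ for which they are $j$-typical. The
class of $j$ has $\ll Xe^{-360(j-1)}$ elements. This is trivial for $j=1$, and for $j\ge2$ it
holds because these elements are not $(j-1)$-typical. Therefore
\[
S_\ell(X)\ll Xe^{-V/8}(\log\log X)^{O(1)}\sum_{j\ge1}e^{-j}\ll X(\log X)^{-1/9},
\]
by the lower bound in \eqref{eq:Vsize}. \qed

\section{Proof of Quantum Unique Ergodicity}\label{sec:que}

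\subsection{The nonzero Fourier modes}

\begin{lemma}\label{lem:modes}
Assume GRH. For fixed $\ell\ne0$ and $h\in C_c(0,\infty)$,
\[
\int_0^\infty\!\!\int_0^1h(y)e(\ell x)|G(z)|^2\,\frac{dx\,dy}{y^2}\longrightarrow0
\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
Choose $0<\delta<1$ so that $h$ vanishes on $(0,\delta)$. By Parseval and the inequality
$|uv|\le u^2+v^2$,
\[
\Big|\int_0^1e(\ell x)|G(z)|^2dx\Big|
\le\sum_{n\ne0}|a(n)|\big(|a(n+\ell)|+|a(n-\ell)|\big)\frac{W(ny)^2}{|n|}.
\]
By \eqref{eq:swap}, the integral in the lemma is therefore
\[
\ll_h\int_{|u|\ge\delta}W(u)^2\big(S_\ell(|u|/\delta)+S_{-\ell}(|u|/\delta)\big)\frac{du}{u^2}.
\]
The range $|u|\ge\delta\sqrt T$ contributes $\ll_{h,\ell}(\log T)^{-1/9}$, by Proposition
\ref{prop:shift} and the first part of \eqref{eq:W}. In the remaining range we have
$S_{\pm\ell}(|u|/\delta)\le S_{\pm\ell}(\sqrt T)\ll_\ell\sqrt T$ and $W(u)^2\ll|u|/T$, so this
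range contributes $\ll_{h,\ell}T^{-1/2}\log T$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:hol} and \ref{thm:maass}}
By Proposition \ref{prop:mass} the measures $\mu_g$ are tight. Thus every sequence of forms
with $T\to\infty$ has a subsequence along which $\mu_g$ converges weakly to a probability
measure $\mu$ on $M$. It is enough to show that $\mu=\vol/\vol(M)$. Indeed, the whole sequence
then converges weakly to this measure, and $\mu_g(\mathcal D)\to\mu(\mathcal D)$ because the
boundary of $\mathcal D$ has measure zero.

Lift $\mu$ to a $\Gamma_0(4)$-invariant Radon measure $\tilde\mu$ on $\HH$. Let $\varphi$ be a
smooth, compactly supported function on the cylinder $\mathbb Z\backslash\HH$. Its Fourier
series $\sum_\ell\varphi_\ell(y)e(\ell x)$ converges uniformly, and all its terms are supported
in one compact set. By Lemma \ref{lem:modes},
\[
\int_{\mathbb Z\backslash\HH}\varphi\,d\tilde\mu
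=\int_{\mathbb Z\backslash\HH}\varphi_0(y)\,d\tilde\mu.
\]
The right-hand side does not change when $\varphi$ is translated horizontally. So $\tilde\mu$
is invariant under the group $N_\infty$ of real translations.

Write $N_c$ for the one-parameter unipotent subgroup of $\SL_2(\mathbb R)$ fixing the boundary
point $c$. The stabilizer of $\tilde\mu$ contains $N_\infty$ and
$\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$, so it contains $N_{1/4}$.
Conjugating by a translation, we see that it contains $N_0$. The groups $N_\infty$ and $N_0$
generate $\SL_2(\mathbb R)$, and hence $\tilde\mu$ is a multiple of hyperbolic area. Since
$\mu(M)=1$, we have $\mu=\vol/\vol(M)$. \qed

\section{Appendix: Proof of Proposition \ref{prop:norm}}

Below, $d$ is a fundamental discriminant and $\|f\|$ is the Petersson norm on
$\SL_2(\mathbb Z)\backslash\HH$ with respect to $\dvol$. In both cases $a(n)$ will be scaled so
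that the eigenvalue equation for $T_{p^2}$ reads \eqref{eq:hecke}, and the Shimura relation
between the coefficients of $g$ and $f$ reads
\begin{equation}\label{eq:shimura}
a(dm^2)=a(d)\sum_{q\mid m}\frac{\mu(q)\chi_d(q)}{\sqrt q}\lambda(m/q),
\end{equation}
where $\mu$ is now the M\"obius function. See \cite{Koh,KZ} for holomorphic forms, and
\cite{KatokSarnak}, \cite[Theorem 1.2]{BM}, \cite[Theorem 4]{DIT} for Maa{\ss} forms. By
\eqref{eq:KS} the sum in \eqref{eq:shimura} is at most $\tau(m)^2m^{7/64}$ in absolute value. So
it remains to define $a$ and $W$, and to check \eqref{eq:W} and the case $m=1$ of
\eqref{eq:wald}.

\subsection{Holomorphic forms}
Put
\[
W(u)=\frac{(4\pi|u|)^{k/2+1/4}e^{-2\pi|u|}}{\Gamma(k+\frac12)^{1/2}},\qquad
\tilde c(n)=\frac{\Gamma(k+\frac12)^{1/2}\sqrt n}{(4\pi n)^{k/2+1/4}}\,c(n)\quad(n\ge1).
\]
For even $k$ take $G=y^{k/2+1/4}g$ and $a(n)=\tilde c(n)$. For odd $k$ take
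$G=y^{k/2+1/4}\overline g$ and $a(-n)=\overline{\tilde c(n)}$. All other $a(n)$ are zero. The
first part of \eqref{eq:W} is Euler's integral. For $|u|\le k/100$, Stirling's formula gives
$W(u)^2/|u|\ll(4\pi e/100)^k\ll1/k$, which is the second part.

Let $f$ have first coefficient $1$, and let $(-1)^kd>0$. The formula of Kohnen and Zagier
\cite[Theorem 1]{KZ} and the classical formula for the norm of $f$ state that
\[
|c(|d|)|^2=\frac{\Gamma(k)|d|^{k-1/2}}{6\pi^k}\,\frac{L(\frac12,f\otimes\chi_d)}{\|f\|^2},
\qquad\|f\|^2=\frac{2\,\Gamma(2k)}{\pi(4\pi)^{2k}}L(1,\Sym^2f).
\]
By the duplication formula, $|a(d)|^2=\frac\pi{12}L(\frac12,f\otimes\chi_d)/L(1,\Sym^2f)$.

\subsection{Maa{\ss} forms}
As $|t|$ is large, $t$ is real, and we take $t=T>0$. For $\kappa=\pm\frac14$ the function
$W_{\kappa,it}$ is real, and by \cite[7.611.4]{GR} and Stirling's formula,
\begin{equation}\label{eq:B}
B_\kappa:=\int_0^\infty W_{\kappa,it}(y)^2\frac{dy}y
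=\frac{2\pi\im\frac{\Gamma'}{\Gamma}(\frac12-\kappa+it)}
{\sinh(2\pi t)\,|\Gamma(\frac12-\kappa+it)|^2}
\asymp\frac{e^{-2\pi t}}{|\Gamma(\frac12-\kappa+it)|^2}.
\end{equation}
Take $G=g$, and for $u,n>0$ put
\[
W(\pm u)=B_{\pm1/4}^{-1/2}\,W_{\pm\frac14,it}(4\pi u),\qquad
a(\pm n)=(nB_{\pm1/4})^{1/2}\,b(\pm n).
\]
The first part of \eqref{eq:W} then holds by definition. Let
$f=2\sqrt y\sum_{n\ne0}\lambda(|n|)K_{2it}(2\pi|n|y)e(nx)$. The formula of Baruch and Mao
\cite[Theorem 1.4]{BM}, in the normalization of \cite[\S5]{DIT}, and the classical formula for
the norm of $f$ state that
\[
|b(d)|^2=\frac{|\Gamma(\frac12-\frac14\sgn(d)+it)|^2}{12\pi|d|}\,
\frac{L(\frac12,f\otimes\chi_d)}{\|f\|^2},\qquad
\|f\|^2=\frac{2L(1,\Sym^2f)}{\cosh(2\pi t)}.
\]
Together with \eqref{eq:B} these give $|a(d)|^2\asymp L(\frac12,f\otimes\chi_d)/L(1,\Sym^2f)$.

For the second part of \eqref{eq:W}, put $v(s)=e^{-s/2}W_{\kappa,it}(e^s)$. Whittaker's
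equation becomes $v''+Qv=0$ with $Q=t^2+\kappa e^s-\frac14e^{2s}$. On the range $e^s\le t$ we
have $Q\ge t^2/2$ and $\int|Q'|\,ds\le t^2/2$. The energy $E=v^2+(v')^2/Q$ satisfies
$|E'|=|Q'|(v')^2/Q^2\le E|Q'|/Q$, and so $E(s)\le e\cdot E(-\infty)$ on this range. The
expansion of $W_{\kappa,it}$ at the origin reads
\[
v(s)=2\re\big(Ae^{-its}\Phi(e^s)\big),\qquad A=\frac{\Gamma(2it)}{\Gamma(\frac12-\kappa+it)},
\]
with $\Phi$ entire and $\Phi(0)=1$. Hence $E(-\infty)=4|A|^2\asymp B_\kappa/t$, by \eqref{eq:B}
and $|\Gamma(2it)|^2=\pi/(2t\sinh2\pi t)$. Thus $W_{\kappa,it}(y)^2\ll B_\kappa\,y/t$ for
$0<y\le t$, which gives the second part of \eqref{eq:W}. \qed

\end{document}
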